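\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repuniverse}{Theorem \ref{thm:universe}}
\newtheorem*{repevery}{Theorem \ref{thm:every}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\Spc}{\mathcal S}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}}
\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\ICat}{\mathsf{Cat}}
\newcommand{\ICocart}{\mathsf{Cocart}}
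\newcommand{\Corr}{\mathbb{C}\mathrm{orr}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Lax}{Lax_{un}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Internal straightening in all dimensions and over any base with pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a straightening equivalence for $(\infty,n)$-categories, $n\leq\omega$, internal to any $\infty$-category with pullbacks. As applications, we construct internal universal cocartesian fibrations over bases that need not be $\infty$-topoi, and we straighten arbitrary functors internal to an $\infty$-topos.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

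\subsection*{Motivation}
Let $\BB$ be an $\infty$-topos and let $\I C$ be an $(\infty,1)$-category internal to $\BB$. Martini's straightening theorem~\cite[Theorem~6.3.1]{Mar} identifies cocartesian fibrations over $\I C$ with internal functors $\I C\to\ICat_\BB$. Its proof uses factorisation systems, localisations and left Kan extensions, and so depends on the colimits of $\BB$. The objects being compared, however, are defined by finite limits alone. They also make sense in every categorical dimension, and higher dimensions arise at once, because $\ICat_\BB$ underlies an internal $(\infty,2)$-category.

We remove both the restriction on the base and the restriction on the dimension. Let $\EE$ be an $\infty$-category with pullbacks and let $0\leq n\leq\omega$, with the convention $\omega\pm1=\omega$. As $A\in\EE$ varies, the $(\infty,n)$-categories internal to $\EE_{/A}$ form a presheaf $\ICat^n_\EE$ of $(\infty,n+1)$-categories.

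\begin{repmain}
For every presheaf $\I C$ of $(\infty,n+1)$-categories on $\EE$, and in particular for every $(\infty,n+1)$-category internal to $\EE$, there is an equivalence
\[
\St_{\I C}\colon\ICocart^n_{\I C}\simeq[\I C,\ICat^n_\EE]
\]
between internal $n$-cocartesian fibrations over $\I C$ and functors from $\I C$ to $\ICat^n_\EE$. It is an equivalence of presheaves of $(\infty,n+1)$-categories, and it is natural in $\I C$.
\end{repmain}

One recovers the statement of Martini's theorem by taking $\EE$ to be an $\infty$-topos, $n=1$ and $\I C$ an internal $(\infty,1)$-category, and discarding the non-invertible $2$-cells on both sides.

The proof takes as input the non-internal straightening theorem, which is due to Nuiten~\cite{Nui} for finite $n$ and to Loubaton~\cite{Lou} for $n=\omega$. It has two steps. First we show that a classification of fibrations induces a classification of \emph{presheaves} of such fibrations. Then we show that a presheaf of cocartesian fibrations is internal as soon as its fibres are. For this we factor a $k$-cell into $k$ cells that are alternately cocartesian and cartesian, together with one cell in a fibre. This describes the unstraightening by finite limits, which is why $\EE$ needs no colimits.

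For presentable $\EE$, the presheaf $\ICat^n_\EE$ is a sheaf precisely when $\EE$ is an $\infty$-topos (Proposition~\ref{prop:topos}). Nevertheless, universal fibrations exist inside many other bases.

\begin{repuniverse}
Let $\EE$ be locally cartesian closed with countable limits, and let $\pi$ be a univalent map in $\EE$. Then $n$-cocartesian fibrations with $\pi$-small fibres are classified by an $(\infty,n+1)$-category $\ICat^{n,\pi}_\EE$ internal to $\EE$.
\end{repuniverse}

Countable limits cannot be dropped: we exhibit an elementary $\infty$-topos in which $\ICat^{1,\pi}_\EE$ is not internal (Proposition~\ref{prop:counter}). Finally, in Martini's own setting our method also removes the hypothesis that the functor be a fibration. This settles a question raised by Blom in the outlook of~\cite{Blo}.

\begin{repevery}
For every $\infty$-topos $\BB$ there is a double $\BB$-category $\Corr_\BB$ of correspondences and an equivalence $\Cat(\BB)_{/\I C}\simeq\Lax(\I C,\Corr_\BB)$, natural in the $\BB$-category $\I C$, between arbitrary functors into $\I C$ and unital lax functors out of $\I C$.
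\end{repevery}

\subsection*{Structure of the paper}
We fix notation and state the non-internal input in \S~\ref{sec:prelim}. In \S~\ref{sec:fib} we define internal $n$-cocartesian fibrations and prove the fibrewise criterion. In \S~\ref{sec:SU} we straighten presheaves of fibrations, deduce the main theorem and specialise it to $\infty$-topoi. The two applications occupy \S~\ref{sec:app}. The counterexample uses different methods and is given in Appendix~\ref{sec:appA}.

\subsection*{Related work}
Besides~\cite{Mar}, straightening for $(\infty,1)$-categories has been established in parametrised form by Shah~\cite{Sha}, and synthetically by Gratzer--Weinberger--Buchholtz~\cite{GWB} and Sattler--W\"arn~\cite{SW}. Cavallo--Riehl--Sattler~\cite{CRS} treat left fibrations of simplicial objects in an $\infty$-topos. Abell\'an and Martini~\cite{AM} construct classifiers of fibrations in every $(\infty,2)$-topos. Their setting is presentable and two-dimensional, and neither their result nor ours contains the other. Some internal $(\infty,2)$-category theory is developed in~\cite{CKN}. We know of no earlier internal straightening theorem for general $n$. We do not reprove the theorems of Nuiten and Loubaton.

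Our first step uses the universe of Hofmann and Streicher~\cite{HS}. For ordinary categories, that step corresponds to the indexed Grothendieck construction of Caviglia and Mesiti~\cite{CM}, and Mesiti~\cite{Mes} restricts such a universe to stacks. The argument with free fibrations is adapted from Gepner--Haugseng--Nikolaus~\cite{GHN}. Our second step iterates the classical factorisation of an arrow into a cocartesian and a fibrewise one, an idea that also underlies~\cite{Nui}.

We handle internal categories through the presheaves they represent, as in Stenzel~\cite{Ste}, who also studies internal mapping objects for $n=1$. The internal category of Theorem~\ref{thm:universe} is known for $n=0$, see~\cite{GK,RasU}. The base of our counterexample is one of Rasekh's filter quotients~\cite{RasF}, which he uses in~\cite{RasS} to separate synthetic $\infty$-categories from simplicial objects. For $\BB=\Spc$, Theorem~\ref{thm:every} is due to Blom~\cite{Blo}, with another proof by Heine~\cite{Hei}, and we use that case. Double $\infty$-categories of internal correspondences appear in~\cite{Blo,Rui}.

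\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}\label{sec:conventions}
From now on, \emph{category} means $(\infty,1)$-category and \emph{$m$-category} means $(\infty,m)$-category, for $0\leq m\leq\omega$. We fix universes of small and large sets, and pass to bigger ones when needed. The categories of small and of large $m$-categories are $\Cat_m$ and $\CAT_m$, and $\Spc=\Cat_0$. They are cartesian closed with internal hom $\Fun$. We write $\bCat_m$ for the resulting $(m+1)$-category of small $m$-categories, and $\Ar(X)=\Fun([1],X)$.

The category $\Cat_m$ is the full subcategory of $\Fun(\Theta_m^\op,\Spc)$ defined by the Segal and completeness conditions~\cite{Rez,Lou}. Here $\Theta_m$ has countably many objects and finite hom-sets. There are countably many conditions, and each asks that a map between finite limits be an equivalence. We write $X_\theta=\map(\theta,X)$ and $X_k=X_{D_k}$, where $D_k$ is the $k$-globe. Dimensions of cells are always finite. By completeness, the map $X_j\to X_k$ that forms identity cells is a monomorphism for $j\leq k$.

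For diagrams $X,Y$ of $m$-categories indexed by a category $I$, let $\Nat(X,Y)$ be the $m$-category representing $T\mapsto\map(T\times X,Y)$. For small values this is the mapping object of $\Fun(I,\bCat_m)$. The end formula for natural transformations~\cite[Proposition~5.1]{GHN} gives
\[
\Nat(X,Y)\simeq\int_{i\in I}\Fun(X(i),Y(i)).
\]

\subsection{Fibrations over a category}\label{sec:overcat}
Let $p\colon P\to C$ be a functor of $m$-categories. An arrow $f\colon x\to x'$ over $u\colon c\to d$ is \emph{cocartesian} if for every object $y$ the square of mapping objects
\begin{equation}\label{eq:cocart}
\begin{tikzcd}
P(x',y)\arrow[r,"f^*"]\arrow[d]&P(x,y)\arrow[d]\\
C(d,py)\arrow[r,"u^*"]&C(c,py)
\end{tikzcd}
\end{equation}
is a pullback. Cartesian arrows are dual. A functor $q\colon\mathbf X\to K$ from an $m$-category to a \emph{category} is a \emph{cartesian fibration} if every arrow of $K$ has cartesian lifts with prescribed target. We use three facts.
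\begin{enumerate}
\item[(F1)] Such fibrations, with the functors over $K$ that preserve cartesian arrows, are equivalent to functors from $K^\op$ to $m$-categories, naturally in $K$. See~\cite[Theorem~A]{Nui}, and~\cite[\S~4.1]{Lou} for $m=\omega$.
\item[(F2)] For every $m$-category $T$, the functor $\Fun(T,\mathbf X)\to\Fun(T,K)$ is a cartesian fibration whose cartesian arrows are detected object-wise. Indeed, $q$ is a cartesian fibration if and only if $\Ar(\mathbf X)\to\Ar(K)\times_K\mathbf X$ has a fully faithful right adjoint, whose image then consists of the cartesian arrows. This condition is preserved by $\Fun(T,-)$.
\item[(F3)] For a category $J$, the source functor $\Ar(J)\to J$ is the cartesian fibration classified by $j\mapsto J_{j/}$. For every cartesian fibration of categories $X\to J$, restriction along the diagonal $\delta\colon J\to\Ar(J)$ identifies cartesian functors $\Ar(J)\to X$ over $J$ with sections of $X$~\cite[Theorem~4.5]{GHN}.
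\end{enumerate}

\subsection{Recollection on higher straightening}
A $0$-cocartesian fibration is a left fibration. For $n>0$, a functor $p\colon P\to C$ of $(n+1)$-categories is an \emph{$n$-cocartesian fibration} if
\begin{enumerate}
\item every arrow $px\to d$ has a cocartesian lift with source $x$;
\item each $p_{x,y}\colon P(x,y)\to C(px,py)$ is an $(n-1)$-cartesian fibration, which is the dual notion;
\item composition in $P$ preserves the marked cells of the $p_{x,y}$.
\end{enumerate}
Here the \emph{marked} $1$-cells of a (co)cartesian fibration $p$ are its (co)cartesian arrows, and its marked $j$-cells for $j>1$ are the marked $(j-1)$-cells of the $p_{x,y}$. For $n=\omega$ the definition is read coinductively, see~\cite{GH1,Lou}. The fibres of $p$ are $n$-categories. A commutative square between two such fibrations is a \emph{cocartesian functor} if it preserves marked cells.

Let $\mathbf F_n$ be the $(n+1)$-category whose objects are the $n$-cocartesian fibrations of large $(n+1)$-categories with small fibres. Its arrows are the cocartesian functors, and its higher cells are all higher cells of the arrow category between them that are invertible on the bases. The target functor $\mathbf F_n\to\CAT_{n+1}$ is a cartesian fibration, with the pullback squares as cartesian arrows.

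\begin{theorem}[Nuiten, Loubaton]\label{thm:external}
The cartesian fibration $\mathbf F_n\to\CAT_{n+1}$ is classified by the functor $C\mapsto\Fun(C,\bCat_n)$ with values in $(n+1)$-categories.
\end{theorem}

For finite $n$ this is~\cite[Theorem~C]{Nui}, applied in the large universe and restricted to small fibres. For $n=\omega$ see the preprints~\cite[\S~4.1]{Lou} and~\cite{GH2}; our results for finite $n$ do not depend on these. After composing with an autoequivalence of $\bCat_n$, we may assume that the equivalence is the identity for $C=1$. By naturality, evaluation at an object $c\in C$ then corresponds to taking the fibre over $c$.

\subsection{Internal higher categories}
Throughout, $\EE$ is a large, locally small category with pullbacks. Presheaves may take large values. We identify an object $A\in\EE$ with the presheaf it represents, and presheaves over $A$ with presheaves on $\EE_{/A}$.

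\begin{definition}
A presheaf $\I C$ of $m$-categories on $\EE$ is \emph{internal} if each $\I C_k$ is representable.
\end{definition}

By the Segal conditions, every $\I C_\theta$ is then representable. If $\EE$ has finite limits, internal $m$-categories are therefore the same as complete Segal $\Theta_m$-objects in $\EE$. For $m=1$ and an $\infty$-topos $\BB$, they form the category $\Cat(\BB)$ of $\BB$-categories from~\cite{Mar}. For arbitrary presheaves of $m$-categories we put $[\I C,\I D](A)=\Nat(A\times\I C,\I D)$.

A map $X\to Y$ of presheaves of spaces is \emph{representable} if $A\times_YX$ is representable for every $A\to Y$ with $A\in\EE$. If $\EE$ is cocomplete, a \emph{sheaf} is a presheaf that takes small colimits to limits.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item Representable maps are stable under base change and under pullbacks in the arrow category.
\item If $Y$ is representable, then $X\to Y$ is representable if and only if $X$ is.
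\item If $\EE$ is cocomplete, $Y$ is a sheaf and $X\to Y$ is representable, then $X$ is a sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
Stability under base change is clear. The base change of $X_1\times_{X_0}X_2\to Y_1\times_{Y_0}Y_2$ to $A$ is the pullback of the three presheaves $A\times_{Y_i}X_i$. Thus (1) and (2) hold because representable presheaves are closed under pullbacks. For (3), let $A=\colim A_i$. The map $X(A)\to\lim X(A_i)$ lies over the equivalence $Y(A)\to\lim Y(A_i)$. It is an equivalence on the fibre over each $A\to Y$, since $A\times_YX$ is a representable presheaf on $\EE_{/A}$.
\end{proof}

\section{Cocartesian fibrations}\label{sec:fib}
We introduce internal $n$-cocartesian fibrations in \S~\ref{sec:def}. In \S~\ref{sec:marked} we factor the cells of a fibration, and in \S~\ref{sec:criterion} we use this factorisation to detect representability on fibres.

\subsection{Definition}\label{sec:def}
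Let $\I C$ be a presheaf of $(n+1)$-categories on $\EE$. We denote by $\mathbf{Fib}^n(\I C)$ the fibre over $\I C$ of
\[
\Fun(\EE^\op,\mathbf F_n)\to\Fun(\EE^\op,\CAT_{n+1}).
\]
By (F2), this $(n+1)$-category is functorial in $\I C$ through pullback. We call its objects \emph{section-wise fibrations}. They are the maps $p\colon\I P\to\I C$ such that each $p(A)$ is an $n$-cocartesian fibration with small fibres and each restriction square is a cocartesian functor.

\begin{definition}
A section-wise fibration $p\colon\I P\to\I C$ is an \emph{internal $n$-cocartesian fibration} if $\I P_k\to\I C_k$ is representable for all $k$. These span a full subcategory $\mathbf{Cocart}^n(\I C)\subset\mathbf{Fib}^n(\I C)$ that is stable under pullback in $\I C$. We put $\ICocart^n_{\I C}(A)=\mathbf{Cocart}^n(A\times\I C)$.
\end{definition}

\begin{remark}\label{rem:compare}
If $\I C$ is internal, the condition says exactly that $\I P$ is internal, by Lemma~\ref{lem:rep}. Moreover, a $1$-cocartesian fibration over a category is a cocartesian fibration of categories. For $n=1$ and $\I C\in\Cat(\BB)$, the section-wise characterisation~\cite[Proposition~3.1.7]{Mar} therefore shows that the objects and arrows of $\mathbf{Cocart}^1(\I C)$ are Martini's cocartesian fibrations and cocartesian functors.
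\end{remark}

\subsection{Marked cells}\label{sec:marked}
Let $p\colon P\to C$ be an $n$-cocartesian fibration of $(n+1)$-categories. For $0\leq j\leq k\leq n+1$, put
\[
P_k^{(j)}=P_k\times_{C_k}C_j.
\]
This is the subspace of those $k$-cells whose image is an identity on a $j$-cell. Thus $P^{(0)}_k$ consists of the $k$-cells of the fibres, and $P_k^{(k)}=P_k$.

For $j\geq1$, let $M_j\subset P_j$ be the subspace of marked cells. Consider the maps
\[
\lambda\colon M_j\to P_{j-1}\times_{C_{j-1}}C_j,
\qquad
\mu\colon M_j\times_{P_{j-1}}P_k^{(j-1)}\to P_k^{(j)}
\]
defined as follows. For odd $j$, the map $\lambda$ records the source and the image of a marked cell. The domain of $\mu$ then consists of the pairs $(f,\alpha)$ in which the target of $f$ is the $(j-1)$-dimensional source of $\alpha$, and $\mu$ composes them along this $(j-1)$-cell. For even $j$, exchange source and target. In both cases $p(\alpha)$ is a unit for this composition, so the composite lies in $P_k^{(j)}$.

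Both maps are restrictions to subspaces of operations that are natural for all commutative squares. Cocartesian functors preserve these subspaces, so $\lambda$ and $\mu$ are natural with respect to cocartesian functors.

\begin{lemma}\label{lem:factor}
The maps $\lambda$ and $\mu$ are equivalences for all $1\leq j\leq k\leq n+1$.
\end{lemma}
\begin{proof}
We use induction on $j$, proving the dual statement for cartesian fibrations at the same time.

Let $j=1$. The claim about $\lambda$ is the existence and uniqueness of cocartesian lifts. The map $\mu$ lies over $P_0\times_{C_0}C_1\times_{C_0}P_0$, by recording the source object $x$, the arrow $u\colon c\to d$ in $C$ and the target object $y$. Fix $(x,u,y)$ and let $f\colon x\to x'$ be the cocartesian lift of $u$. As $\lambda$ is an equivalence, the fibre of $\mu$ over $(x,u,y)$ is obtained by taking $(k-1)$-cells of
\[
f^*\colon P(x',y)\times_{C(d,d)}\{\id_d\}\to P(x,y)\times_{C(c,d)}\{u\}.
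\]
This functor is an equivalence because \eqref{eq:cocart} is a pullback.

Let $j>1$. Both maps lie over $P_0\times P_0$ by taking source and target objects. Their fibres over $(x,y)$ are the corresponding maps, with indices $(j-1,k-1)$, for the cartesian fibration $p_{x,y}$. These are equivalences by induction.
\end{proof}

\subsection{A fibrewise criterion}\label{sec:criterion}
For a section-wise fibration $p\colon\I P\to\I C$ and an object $c\colon A\to\I C$, we regard the fibre $\I P|_c=A\times_{\I C}\I P$ as a presheaf of small $n$-categories on $\EE_{/A}$.

\begin{proposition}\label{prop:fibrewise}
A section-wise fibration $p\colon\I P\to\I C$ is an internal $n$-cocartesian fibration if and only if, for all $A\in\EE$ and all $c\colon A\to\I C$, the fibre $\I P|_c$ is internal to $\EE_{/A}$.
\end{proposition}
\begin{proof}
Since the restriction squares of $p$ are cocartesian functors, the constructions of \S~\ref{sec:marked} give presheaves $\I P_k^{(j)}$ and $\I M_j$, and $\lambda$ and $\mu$ are equivalences of presheaves. We have
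\[
(\I P|_c)_k\simeq A\times_{\I C_k}\I P_k\simeq A\times_{\I C_0}\I P_k^{(0)}.
\]
The first equivalence shows that the condition on fibres is necessary. The second shows that it amounts to the representability of $\I P_k^{(0)}\to\I C_0$ for all $k$.

Assume the condition. We show by induction on $j$ that $\I P_k^{(j)}\to\I C_j$ is representable for all $k\geq j$. The case $j=k$ is the assertion.

Let $j\geq1$. The maps $\I P_k^{(j-1)}\to\I C_{j-1}$ and $\I P_{j-1}=\I P_{j-1}^{(j-1)}\to\I C_{j-1}$ are representable by induction. Via $\lambda$, the map $\I M_j\to\I C_j$ is a base change of the latter, so it is representable too. Every cell is marked for the fibration $\id_{\I C}$, so $p$ defines a cocartesian functor from $p$ to $\id_{\I C}$. Naturality of $\mu$ for this functor identifies $\I P_k^{(j)}\to\I C_j$ with
\[
\I M_j\times_{\I P_{j-1}}\I P_k^{(j-1)}\to\I C_j\times_{\I C_{j-1}}\I C_{j-1}.
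\]
This is a pullback of three representable maps in the arrow category, so Lemma~\ref{lem:rep} completes the induction.
\end{proof}

Each $\I P_k$ is reached after finitely many steps. Hence no infinite limits are needed, even for $n=\omega$.

\section{Straightening and unstraightening}\label{sec:SU}
In \S~\ref{sec:diagrams} we classify diagrams in an arbitrary cartesian fibration. Together with Proposition~\ref{prop:fibrewise}, this yields the main theorem in \S~\ref{sec:equivalence}. In \S~\ref{sec:topos} we determine what is gained when the base is an $\infty$-topos.

\subsection{Diagrams in a cartesian fibration}\label{sec:diagrams}
Let $\mathbf X\to K$ be a cartesian fibration from an $m$-category to a category, classified by a functor $\Phi$. Let $J$ be a category. For $C\colon J\to K$, both $J_{-/}$ and $\Phi C$ are functors on $J^\op$.

\begin{proposition}\label{prop:transfer}
The cartesian fibration $\Fun(J,\mathbf X)\to\Fun(J,K)$ is classified by
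\[
\Psi(C)=\Nat(J_{-/},\Phi C).
\]
A lift $P$ of $C$ corresponds to a transformation whose component $J_{j/}\to\Phi C(j)$ is the cartesian transport of $P|_{J_{j/}}$ to the fibre over $C(j)$, that is, the functor $(s\colon j\to j')\mapsto C(s)^*P(j')$.
\end{proposition}
\begin{proof}
Put $\mathcal P=\Fun(J,K)$, and let $\mathbf Z\to\mathcal P$ be the cartesian fibration classified by $\Psi$. The evaluation maps $\Psi(C)\times J_{j/}\to\Phi C(j)$ are natural in $(C,j)$. By (F1) they determine a square
\[
\begin{tikzcd}
\mathbf Z\times\Ar(J)\arrow[r,"e"]\arrow[d]&\mathbf X\arrow[d]\\
\mathcal P\times J\arrow[r,"\mathrm{ev}"]&K
\end{tikzcd}
\]
in which $e$ preserves cartesian arrows. Restricting $e$ along $\delta\colon J\to\Ar(J)$ and transposing gives a functor $G\colon\mathbf Z\to\Fun(J,\mathbf X)$ over $\mathcal P$. An arrow of $\mathbf Z\times\Ar(J)$ is cartesian if its first component is cartesian and its second is an identity. So $G$ preserves cartesian arrows by (F2), and it suffices to show that $G$ is an equivalence on fibres.

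Fix $C$ and an $m$-category $T$. Let $X^T$ be the underlying category of
\[
\Fun(T,C^*\mathbf X)\times_{\Fun(T,J)}J.
\]
By (F2), $X^T\to J$ is a cartesian fibration with object-wise cartesian arrows. By (F1), a functor $T\to\Psi(C)$ is a cartesian functor $T\times\Ar(J)\to C^*\mathbf X$ over $J$, or equivalently a cartesian functor $\Ar(J)\to X^T$ over $J$. A functor from $T$ to the fibre of $\Fun(J,\mathbf X)$ over $C$ is a section of $X^T$. Under these identifications, $\map(T,G_C)$ is restriction along $\delta$, which is an equivalence by (F3). Hence $G_C$ is an equivalence.

For the last claim, consider the natural transformation from the inclusion $J_{j/}\to\Ar(J)$ to the composite $J_{j/}\to J\xrightarrow{\delta}\Ar(J)$ whose component at $s\colon j\to j'$ is $(s,\id_{j'})$. Its components are cartesian. Thus $e$ carries it to an object-wise cartesian transformation from the component at $j$ to $P|_{J_{j/}}$.
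\end{proof}

\subsection{The straightening equivalence}\label{sec:equivalence}
Let $\I H^n$ be the presheaf of $(n+1)$-categories
\[
\I H^n(A)=\Fun((\EE_{/A})^\op,\bCat_n).
\]
Restriction along $\EE_{/B}\to\EE_{/A}$ preserves representable presheaves because $\EE$ has pullbacks. The following definition therefore makes sense.

\begin{definition}
The subpresheaf $\ICat^n_\EE\subset\I H^n$ has as its value at $A$ the full sub-$(n+1)$-category spanned by the $n$-categories internal to $\EE_{/A}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\EE$ be a category with pullbacks and let $0\leq n\leq\omega$. For every presheaf $\I C$ of $(n+1)$-categories on $\EE$ there are equivalences
\[
\mathbf{Cocart}^n(\I C)\simeq\Nat(\I C,\ICat^n_\EE)
\qquad\text{and}\qquad
\St_{\I C}\colon\ICocart^n_{\I C}\simeq[\I C,\ICat^n_\EE]
\]
of $(n+1)$-categories and of presheaves of $(n+1)$-categories, respectively. They are natural in $\I C$. The straightening of $\I P\to\I C$ sends an object $c\colon A\to\I C$ to $\I P|_c$.
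\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:transfer} to $\mathbf F_n\to\CAT_{n+1}$ and $J=\EE^\op$, so that $J_{A/}=(\EE_{/A})^\op$. With Theorem~\ref{thm:external} we obtain equivalences
\begin{align*}
\mathbf{Fib}^n(\I C)
&\simeq\int_{A}\Fun\big((\EE_{/A})^\op,\Fun(\I C(A),\bCat_n)\big)\\
&\simeq\int_{A}\Fun\big(\I C(A),\Fun((\EE_{/A})^\op,\bCat_n)\big)
\simeq\Nat(\I C,\I H^n),
\end{align*}
all natural in $\I C$. By the last part of Proposition~\ref{prop:transfer}, the map $\I C\to\I H^n$ associated with $\I P$ sends $c\in\I C(A)$ to the presheaf
\[
(s\colon B\to A)\longmapsto\{c\}\times_{\I C(A)}\big(\I C(A)\times_{\I C(B)}\I P(B)\big),
\]
which is $\I P|_c$. Since $\ICat^n_\EE\subset\I H^n$ is section-wise full, $\Nat(\I C,\ICat^n_\EE)$ is the full subcategory of $\Nat(\I C,\I H^n)$ on the maps that send all objects into $\ICat^n_\EE$. By Proposition~\ref{prop:fibrewise}, it corresponds to $\mathbf{Cocart}^n(\I C)$. This is the first equivalence. Evaluating it on $A\times\I C$ for varying $A$ gives the second.
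\end{proof}

\subsection{The case of an $\infty$-topos}\label{sec:topos}
So far both sides of Theorem~\ref{thm:main} are only presheaves. The next result identifies the role of the topos hypothesis in~\cite{Mar}.

\begin{proposition}\label{prop:topos}
Let $\EE$ be presentable and fix $n$. Then $\ICat^n_\EE$ is a sheaf if and only if $\EE$ is an $\infty$-topos. In that case $\St_{\I C}$ is an equivalence of sheaves for every $\I C$.
\end{proposition}

The proof uses the following lemma, which will be needed again in \S~\ref{sec:universes}.

\begin{lemma}\label{lem:cells}
Let $\EE$ be locally cartesian closed with countable limits. For $1\leq k\leq n+1$, the map $(\ICat^n_\EE)_k\to(\ICat^n_\EE)_0\times(\ICat^n_\EE)_0$ that takes source and target objects is representable.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be $n$-categories internal to $\EE_{/A}$. The fibre over $(X,Y)$ is the presheaf
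\[
(s\colon B\to A)\longmapsto\map(D_{k-1}\times s^*X,s^*Y)
\simeq\int_{\theta\in\Theta_n}\map_{\EE_{/B}}(s^*X_\theta,s^*Y_\theta)^{\map(\theta,D_{k-1})}.
\]
The exponents are finite sets, and the end is a limit over the countable twisted arrow category of $\Theta_n$. Each presheaf $s\mapsto\map_{\EE_{/B}}(s^*X_\theta,s^*Y_{\theta'})$ is represented by an internal hom of $\EE_{/A}$. So the fibre is a countable limit of representable presheaves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:topos}]
A presentable category $\EE$ is an $\infty$-topos if and only if $\EE_{/-}$ is a sheaf~\cite[\S~6.1.3]{HTT}. The presheaf $\EE_{/-}$ is a retract of the presheaf of categories underlying $\ICat^n_\EE$, through the inclusion of $0$-categories and $X\mapsto X_0$. This proves necessity.

Let $\EE$ be an $\infty$-topos. Then $(\ICat^n_\EE)_0$ is the subpresheaf of the sheaf $\map(\Theta_n^\op,\EE_{/-})$ defined by the Segal and completeness conditions. If $A=\colim A_i$, the pullback functors $\EE_{/A}\to\EE_{/A_i}$ are left exact and jointly conservative, so they detect these conditions. Hence $(\ICat^n_\EE)_0$ is a sheaf. By Lemmas~\ref{lem:cells} and~\ref{lem:rep}, so is each $(\ICat^n_\EE)_k$. As the functors $(-)_k$ jointly detect limits, $\ICat^n_\EE$ is a sheaf.

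Finally, apply the end formula and write presheaves of spaces as colimits of representables. This expresses $[\I C,\ICat^n_\EE]_k$ as a limit of presheaves $(\ICat^n_\EE)_\theta(B\times-)$ with $B\in\EE$. These are sheaves since colimits in $\EE$ are universal.
\end{proof}

\begin{remark}
For an $\infty$-topos $\BB$, the sheaf of categories underlying $\ICat^1_\BB$ is Martini's $\ICat_\BB$. If $\I C$ is a $\BB$-category, the one underlying $[\I C,\ICat^1_\BB]$ is $[\I C,\ICat_\BB]$. By Remark~\ref{rem:compare}, Theorem~\ref{thm:main} thus contains the natural equivalence $\ICocart_{\I C}\simeq[\I C,\ICat_\BB]$.
\end{remark}

\section{Applications}\label{sec:app}
In \S~\ref{sec:universes} we construct universal fibrations inside the base category. In \S~\ref{sec:every} we classify arbitrary functors between $\BB$-categories.

\subsection{Internal universal fibrations}\label{sec:universes}
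A map $\pi\colon\widetilde U\to U$ in $\EE$ is \emph{univalent}~\cite{GK} if pulling it back defines a monomorphism $\map(A,U)\to(\EE_{/A})^\simeq$ for every $A$. An $n$-category $X$ internal to $\EE_{/A}$ is \emph{$\pi$-small} if every $X_\theta\to A$ is a pullback of $\pi$. These span a full subpresheaf $\ICat^{n,\pi}_\EE\subset\ICat^n_\EE$.

\begin{theorem}\label{thm:universe}
Let $\EE$ be locally cartesian closed with countable limits, let $\pi$ be univalent and let $0\leq n\leq\omega$. Then $\ICat^{n,\pi}_\EE$ is an $(n+1)$-category internal to $\EE$. It is the base of an internal $n$-cocartesian fibration $\varphi$ with the following property. For every $\I C$, pulling back $\varphi$ identifies the space of functors $\I C\to\ICat^{n,\pi}_\EE$ with the space of internal $n$-cocartesian fibrations over $\I C$ that have $\pi$-small fibres.
\end{theorem}
\begin{proof}
Put $\Omega=\ICat^{0,\pi}_\EE$. Univalence says that $\Omega_0\simeq U$. Lemma~\ref{lem:cells} for $n=0$ shows that $\Omega_1$ is representable, and hence so is each $\Omega_{[r]}$. The presheaf $\map(\Theta_n^\op,\Omega(-))$ is a limit of the $\Omega_{[r]}$, indexed by the countable category of simplices of $\Theta_n^\op$. It is therefore represented by an object $V$.

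The subpresheaf $(\ICat^{n,\pi}_\EE)_0\subset V$ is the locus where countably many maps $f$ in $\EE_{/V}$ become equivalences, namely the Segal and completeness maps of the tautological diagram. For a single $f$, this locus is the presheaf of pairs consisting of a left and a right inverse of $f$. It is a finite limit of internal homs and thus representable. Taking a countable intersection shows that $(\ICat^{n,\pi}_\EE)_0$ is representable. By fullness and Lemma~\ref{lem:cells}, so is every $(\ICat^{n,\pi}_\EE)_k$.

Let $\varphi$ correspond to the inclusion $\ICat^{n,\pi}_\EE\subset\ICat^n_\EE$ under Theorem~\ref{thm:main}. Its universal property follows from the naturality of straightening and the description of straightening on objects.
\end{proof}

The theorem applies to all presentable locally cartesian closed categories and to all elementary $\infty$-topoi with countable limits. For $n=0$ the proof uses only finite limits. For $n=1$ these are no longer enough, although Theorem~\ref{thm:main} remains valid.

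\begin{proposition}\label{prop:counter}
There is an elementary $\infty$-topos $\EE$, in particular a locally cartesian closed category with finite limits and colimits, and a univalent map $\pi$ in $\EE$ such that $\ICat^{1,\pi}_\EE$ is not internal.
\end{proposition}

We prove this in Appendix~\ref{sec:appA}.

\subsection{Straightening arbitrary functors}\label{sec:every}
A \emph{double category} is a Segal object $\mathbb D_\bullet$ in categories. Let $\Un(\mathbb D)\to\Delta^\op$ be the associated cocartesian fibration. A map in $\Delta$ is \emph{idle} if its image is an interval. For a category $X$, regarded as a Segal space, a \emph{unital lax functor} $X\to\mathbb D$ is a functor $\Un(X)\to\Un(\mathbb D)$ over $\Delta^\op$ that preserves cocartesian lifts of idle maps. These form a category $\Lax(X,\mathbb D)$.

A \emph{correspondence} is a functor $M\to[1]$. Its source and target are its two fibres, and we write $h(M)$ for its space of arrows over $0\to1$. We use Blom's theorem in the large universe, together with his construction of the classifying double category by bimodules in spans.

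\begin{theorem}[{\cite[Theorem~A]{Blo}}]\label{thm:blom}
There is a double category $\Corr$ and an equivalence $(\CAT_1)_{/X}\simeq\Lax(X,\Corr)$ that is natural in $X$. In particular, $\Corr_0\simeq\CAT_1$ and $\Corr_1\simeq(\CAT_1)_{/[1]}$, and the unit on $Y$ is $Y\times[1]$. The composite of correspondences $M$ and $N$ along a category $Y$ is given by the bar construction
\begin{equation}\label{eq:bar}
h(N\circ M)\simeq\colim_{[r]\in\Delta^\op}h(M)\times_{Y_0}Y_{[r]}\times_{Y_0}h(N).
\end{equation}
\end{theorem}

Let $\BB$ be an $\infty$-topos. A \emph{double $\BB$-category} is a sheaf of double categories on $\BB$. For a presheaf $\mathbb D$ of double categories and $\I C\in\Cat(\BB)$, we define
\[
\Lax(\I C,\mathbb D)=\int_{A\in\BB}\Lax(\I C(A),\mathbb D(A)).
\]

\begin{theorem}\label{thm:every}
There is a double $\BB$-category $\Corr_\BB$ with
\[
\Corr_\BB(A)_0\simeq\Cat(\BB_{/A}),\qquad\Corr_\BB(A)_1\simeq\Cat(\BB_{/A})_{/\Delta^1},
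\]
whose composition is given by forming \eqref{eq:bar} in $\BB_{/A}$, and there is an equivalence
\[
\Cat(\BB)_{/\I C}\simeq\Lax(\I C,\Corr_\BB)
\]
that is natural in $\I C\in\Cat(\BB)$.
\end{theorem}

The difficulty here is that colimits in $\BB_{/A}$ are not computed section-wise. As a result, $\Corr_\BB$ is not a double subcategory of the presheaf
\[
\mathbb H(A)=\Fun((\BB_{/A})^\op,\Corr_\bullet).
\]
We show that it is still a full subobject as far as unital lax functors are concerned.

An object of $\mathbb H(A)_m$ consists of $m+1$ presheaves of categories $Y^i$ joined by $m$ presheaves of correspondences $M^i$. We call the presheaves of spaces $Y^i_0$, $Y^i_1$ and $h(M^i)$ its \emph{components}. They jointly detect equivalences. Let $\mathcal Q(A)\subset\Un(\mathbb H(A))$ be the full subcategory of objects with representable components.

\begin{lemma}\label{lem:corr}
The functor $\mathcal Q(A)\to\Delta^\op$ is the cocartesian fibration of a double category $\Corr_\BB(A)$, with composition given by \eqref{eq:bar} in $\BB_{/A}$. Its cocartesian lifts of idle maps agree with those in $\Un(\mathbb H(A))$. The restriction functors $\mathcal Q(A)\to\mathcal Q(B)$ preserve all cocartesian arrows.
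\end{lemma}
\begin{proof}
Sheaves of large spaces on $\BB_{/A}$ form a left exact localisation $L$ of presheaves, and the Yoneda embedding of $\BB_{/A}$ into sheaves preserves small limits and colimits~\cite[Remark~6.3.5.17]{HTT}. Being obtained from the left exact localisation for $\BB$ by slicing, $L$ commutes with restriction along $B\to A$.

A presheaf of correspondences is a $(\Delta_{/[1]})^\op$-diagram of presheaves subject to Segal and completeness conditions, and $L$ preserves these conditions. Applying $L$ level-wise thus reflects $\mathbb H(A)_1$ onto the objects whose components are sheaves. The same holds for $\mathbb H(A)_0$. These reflections commute with source and target, so they induce a reflection $L$ of each $\mathbb H(A)_m$ that acts component-wise.

For a map $\alpha$ in $\Delta^\op$, let $\alpha_!$ be the transport functor of $\mathbb H(A)$. Each entry of $\alpha_!X$ is obtained from those of $X$ by taking sources, targets, units and finitely many binary composites. The first three operations produce no new components, and the last is given by \eqref{eq:bar}. As $L$ preserves pullbacks and colimits, we obtain:
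\begin{enumerate}
\item[(a)] $\alpha_!$ preserves the maps inverted by $L$;
\item[(b)] if $X$ has representable components, then so does $L\alpha_!X$.
\end{enumerate}
Indeed, (a) reduces (b) to a single binary composite. In that case the new component of $L\alpha_!X$ is represented by the bar construction in $\BB_{/A}$.

Let $X\in\mathcal Q(A)$. The arrow $X\to\alpha_!X\to L\alpha_!X$ lies in $\mathcal Q(A)$ by (b). For every $\beta$ composable with $\alpha$ and every $Z\in\mathcal Q(A)$ over the target of $\beta$, statement (a) gives
\[
\map(\beta_!L\alpha_!X,Z)\simeq\map(\beta_!\alpha_!X,Z).
\]
So this arrow is cocartesian in $\mathcal Q(A)$. If $\alpha$ is idle, no composites occur and $\alpha_!X\simeq L\alpha_!X$. The Segal maps involve only idle maps, so $\mathcal Q(A)$ inherits the Segal condition. Finally, restriction commutes with both $\alpha_!$ and $L$, and therefore preserves the cocartesian arrows just described.
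\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
By Lemma~\ref{lem:corr}, $\Corr_\BB$ is a presheaf of double categories. Its degree $0$ is $\Cat(\BB_{/-})$. Descent identifies $(\Delta_{/[1]})^\op$-diagrams in $\BB_{/A}$ with simplicial objects over the constant simplicial object $\Delta^1$, compatibly with the Segal and completeness conditions. So its degree $1$ is $\Cat(\BB_{/-})_{/\Delta^1}$. Both are sheaves by Proposition~\ref{prop:topos}, and the higher degrees are sheaves by the Segal condition.

For a category $I$ and a double category $\mathbb D$, the fibration $\Un(\Fun(I,\mathbb D_\bullet))$ is $\Fun(I,\Un\mathbb D)\times_{\Fun(I,\Delta^\op)}\Delta^\op$, with object-wise cocartesian arrows. Hence there is a natural equivalence
\[
\Fun(I,\Lax(X,\mathbb D))\simeq\Lax(X,\Fun(I,\mathbb D_\bullet)).
\]
Apply Proposition~\ref{prop:transfer} to the target functor $\Ar(\CAT_1)\to\CAT_1$. With Theorem~\ref{thm:blom}, this gives natural equivalences
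\[
\Fun(\BB^\op,\CAT_1)_{/\I C}
\simeq\int_A\Fun\big((\BB_{/A})^\op,\Lax(\I C(A),\Corr)\big)
\simeq\Lax(\I C,\mathbb H).
\]
By Lemma~\ref{lem:corr}, $\Lax(\I C,\Corr_\BB)$ is the full subcategory of the right-hand side on the lax functors with values in $\mathcal Q$. This condition can be checked on vertices and edges, since their inclusions into a simplex are idle.

Let $F$ be the lax functor associated with $\I P\to\I C$. By naturality in Theorem~\ref{thm:blom}, it sends $c\in\I C(A)_0$ to $\I P|_c$, and it sends $f\in\I C(A)_1$ to the presheaf of correspondences $(B\to A)\mapsto[1]\times_{\I C(B)}\I P(B)$. All components of these are base changes to $A$ of $\I P_0\to\I C_0$ or $\I P_1\to\I C_1$. So $F$ takes values in $\mathcal Q$ if $\I P$ is internal. Conversely, $\I P_0$ and $\I P_1$ are components of the values of $F$ on the tautological vertex over $A=\I C_0$ and the tautological edge over $A=\I C_1$. Thus $F$ takes values in $\mathcal Q$ precisely when $\I P\in\Cat(\BB)$.
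\end{proof}

Replacing $\I C$ by $A\times\I C$ turns Theorem~\ref{thm:every} into an equivalence of large $\BB$-categories.

\appendix
\section{The proof of Proposition~\ref{prop:counter}}\label{sec:appA}
We find two categories internal to an ultrapower of $\Spc$ that admit no object of functors between them.

\subsection{The ultrapower of spaces}
Let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$, and let $\EE=\colim_{I\in\mathcal U}\Spc^I$ be the filtered colimit along restriction to smaller sets. This is an elementary $\infty$-topos~\cite{RasF}. Its objects are represented by sequences of spaces, and
\[
\map_\EE(A,W)\simeq\colim_{I\in\mathcal U}\prod_{i\in I}\map(A_i,W_i).
\]
The constant sequence functor $Y\mapsto\overline Y$ is left exact.

Let $\pi$ be the constant sequence on the universal family $\widetilde U\to U$ of spaces with countable homotopy sets. The map $\map_\EE(A,\overline U)\to(\EE_{/A})^\simeq$ is a filtered colimit of products of the monomorphisms $\map(A_i,U)\to(\Spc_{/A_i})^\simeq$. So $\pi$ is univalent.

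\subsection{A finite category with unbounded cohomology}
Let $K$ be the nerve of the monoid $\{1,a,a^2\}$ with $a^3=a$.

\begin{lemma}\label{lem:monoid}
The simplicial set $K$ is level-wise finite, it is a complete Segal space, and $H^k(K;\mathbb F_2)\cong\mathbb F_2$ for all $k\geq0$.
\end{lemma}
\begin{proof}
The first two claims hold because the monoid is finite and $1$ is its only invertible element. Its monoid algebra is
\[
R=\mathbb F_2[a]/(a^3-a)\cong\mathbb F_2\times\mathbb F_2[t]/(t^2),\qquad t=a-1.
\]
The trivial module is the residue field of the second factor. The bar resolution gives $H^k(K;\mathbb F_2)\cong\mathrm{Ext}^k_R(\mathbb F_2,\mathbb F_2)\cong\mathbb F_2$.
\end{proof}

\subsection{The diagonal argument}
\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $Y$ be the product over $k\geq1$ of the Eilenberg--Mac Lane spaces of type $(\mathbb F_2,k)$. The simplicial object $\overline K_\bullet$ and the constant simplicial object $\overline Y$ are $\pi$-small categories internal to $\EE$.

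Suppose that $\ICat^{1,\pi}_\EE$ is internal. Then the fibre of its presheaf of $1$-cells over $(\overline K,\overline Y)$ is represented by some $W\in\EE$. Since each level of $\overline K$ is a finite coproduct of copies of $1$, we have, naturally in $A$,
\[
\map_\EE(A,W)\simeq\lim_{[m]\in\Delta}\map_\EE(A\times\overline K_{[m]},\overline Y)
\simeq\map\big(|K|,\map_\EE(A,\overline Y)\big).
\]
The $r$-skeleton $K^{(r)}$ is finite, so the analogous presheaf with $K^{(r)}$ in place of $K$ is represented by a finite limit $W^{(r)}$. By Yoneda's lemma, restriction to the skeleton is induced by a map $\rho_r\colon W\to W^{(r)}$ in $\EE$.

The space $Y$ is connected with finite homotopy groups, and a finite group is its own ultrapower. So $Y\to\map_\EE(1,\overline Y)$ is an equivalence, and
\[
\pi_0\map_\EE(1,W)\cong\prod_{k\geq1}H^k(K;\mathbb F_2),
\]
with $\rho_r$ acting by restriction to $K^{(r)}$. Let $o$ be the zero element. For $N\geq1$, Lemma~\ref{lem:monoid} provides a non-zero element $z_N$ concentrated in degree $N+1$. It satisfies $\rho_r(z_N)=\rho_r(o)$ for $r\leq N$.

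Choose representing sequences $(o_i)$, $(z_{N,i})$ and $(\rho_{r,i})$. Let $I_N$ be the set of all $i\geq N$ such that, for all $1\leq r\leq l\leq N$, these representatives are defined at $i$ and satisfy
\[
z_{l,i}\neq o_i\quad\text{in }\pi_0W_i,
\qquad
\rho_{r,i}(z_{l,i})=\rho_{r,i}(o_i)\quad\text{in }\pi_0W^{(r)}_i.
\]
The sets $I_N$ belong to $\mathcal U$, decrease with $N$ and have empty intersection. For $i\in I_1$, let $N(i)$ be the largest $N$ with $i\in I_N$, and put $z_i=z_{N(i),i}$. The resulting element $z\in\pi_0\map_\EE(1,W)$ differs from $o$. For every $r\geq1$ we have $\rho_r(z)=\rho_r(o)$, because this holds at each $i\in I_r$.

Thus $z$ is a non-zero family of cohomology classes that vanishes on every skeleton of $K$. This is impossible, since $H^r(K;\mathbb F_2)\to H^r(K^{(r)};\mathbb F_2)$ is injective.
\end{proof}

\end{document}
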